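\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\F_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{reduction}{Reduction to Lemma~\ref{le:rigid}}

\begin{document}

\title[Galois Module Structure over Semilocal Rings]
{Galois Module Structure of Milnor $K$-theory of Semilocal Rings in Characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a cyclic extension of degree $p^n$ of fields of characteristic $p$, the Milnor $K$-groups $K_m/p^s$ are known to be permutation modules whose multiplicities are given by norm groups. We extend this theorem from fields to semilocal $\Fp$-algebras. Stated for logarithmic differential forms, it holds modulo $p$ with no hypothesis on the ring, and modulo $p^s$ with a cohomologically trivial summand in place of the free one. For Milnor $K$-theory itself, with infinite residue fields, it holds for regular rings, for valuation rings, and for local complete intersections that are regular in codimension $m-1$. This codimension is optimal for all $m\ge2$ and all $p^n$. Over Artinian rings, every finite module occurs as a direct summand of $K_m/p$ once $m\ge 2$.
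\end{abstract}


\maketitle

\parskip=8pt plus 2pt minus 2pt

The study of $p$th-power classes as modules over a cyclic Galois group began with the work of Borevi\v{c} and Faddeev on local fields \cite{Bo}, and was carried over to all fields in \cite{MSS1}. In characteristic $p$ the answer is known in every degree. Using theorems of Izhboldin, Bhandari, Lemire, Min\'a\v{c}, and Swallow \cite{BLMS} proved that if $E/F$ is cyclic of degree $p^n$, then $K_mE/p$ is a direct sum of modules free over quotients of $\Gal(E/F)$, with ranks given by norm groups. Min\'a\v{c}, Schultz, and Swallow \cite{MSS2} lifted this decomposition to $K_mE/p^s$.

In this paper we replace $F$ by an arbitrary semilocal $\Fp$-algebra, which may be singular, nonreduced, or nonnoetherian. For a field, the theorem of Bloch, Gabber, and Kato \cite{BK} identifies $K_m/p^s$ with a group of logarithmic forms. For singular rings these groups differ, so there are two problems. We show that the decomposition of \cite{BLMS} always holds for logarithmic forms. For Milnor $K$-theory we find the exact obstruction to it, and we determine how large the singular locus of a complete intersection may be before the obstruction appears.

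All rings other than group rings are commutative, and $m,n,s\ge1$. For an $\Fp$-algebra $T$, let $K_mT$ be the Milnor $K$-group, defined by units and Steinberg relations, and let $k_mT=K_mT/p$. As is customary, we use these groups for semilocal rings only when the residue fields are infinite. With $W_s\Omega^\bullet_T$ the de Rham--Witt complex \cite{Il}, put
\[
 \nu_s(T)=\ker\bigl(F-1\colon W_s\Omega^m_T\to W_s\Omega^m_T/dV^{s-1}\Omega^{m-1}_T\bigr),
 \qquad \nu(T)=\nu_1(T).
\]
This is the group of sections of the \'etale sheaf $W_s\Omega^m_{\log}$. (See \cite[\S4.1]{Mo}.) For $s=1$ the map $F$ is the inverse Cartier operator $C^{-1}$. We call $T$ ind-smooth if it is a filtered colimit of smooth $\Fp$-algebras. Regular $\Fp$-algebras are ind-smooth by Popescu's theorem.

We use the theorems of Izhboldin and of Bloch, Gabber, and Kato in the following known form. References are given in section~\ref{se:log}.

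\begin{theorem}\label{th:known}
Let $A$ be a semilocal ind-smooth $\Fp$-algebra.
\begin{enumerate}
\item[(a)] The $\Z/p^s$-module $\nu_s(A)$ is free, and restriction induces an isomorphism $\nu_{s+1}(A)/p^s\simeq\nu_s(A)$.
\item[(b)] If the residue fields of $A$ are infinite, then $\dlog\colon K_mA/p^s\to\nu_s(A)$ is an isomorphism.
\end{enumerate}
\end{theorem}

Now let $R$ be any semilocal $\Fp$-algebra, and let $S/R$ be a Galois extension of rings, that is, a torsor, with group $G=\langle\sigma\rangle$ of order $p^n$. For $0\le i\le n$ let $H_i\subseteq G$ have index $p^i$, and put $G_i=G/H_i$ and $S_i=S^{H_i}$. Write $\Lambda=\Z/p^s$, and for $0\le i<n$ put
\[
 y_i=\dim_{\Fp} N_{S_i/R}\,\nu(S_i)\big/N_{S_{i+1}/R}\,\nu(S_{i+1}).
\]
Our main result is the following decomposition.

\begin{theorem}\label{th:main}
For $0\le i<n$ let $Y_i$ be a free $\Lambda G_i$-module of rank $y_i$.
\begin{enumerate}
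\item[(a)] There is an isomorphism of $\Lambda G$-modules
\[
 \nu_s(S)\simeq Y_0\oplus\dots\oplus Y_{n-1}\oplus Y_n
\]
with $Y_n$ cohomologically trivial. If $s=1$, then $Y_n$ is a free $\Fp G$-module of rank $\dim_{\Fp}N_{S/R}\,\nu(S)$.
\item[(b)] Suppose that the residue fields of $R$ are infinite. Then
\[
 y_i=\dim_{\Fp}N_{S_i/R}k_mS_i/N_{S_{i+1}/R}k_mS_{i+1},
\]
and there are $\Lambda G$-modules $Z_s$ with $Z_s/p\simeq Z_1$ and
\[
 K_mS/p^s\simeq Y_0\oplus\dots\oplus Y_{n-1}\oplus Z_s.
\]
The $\Fp G$-module $Z_1$ is free if and only if $k_mS_{n-1}\to k_mS$ is injective, and then its rank is $\dim_{\Fp}N_{S/R}k_mS$. This is always the case for $m=1$.
\end{enumerate}
\end{theorem}

For $s>1$ the module $Y_n$ need not be free: if $m=1$ and $S$ is the ring of dual numbers over a perfect field, then $\nu_s(S)$ is nonzero and killed by $p$.

Following \cite{KM}, call $R$ Cartier smooth if its cotangent complex over $\Fp$ is a flat module in degree $0$ and all the maps $C^{-1}\colon\Omega^j_R\to H^j(\Omega^\bullet_R)$ are bijective. Regular rings are Cartier smooth, and so are valuation rings, by results of Gabber and Ramero \cite[\S2]{KM}. The next theorem gives the full conclusion of \cite{BLMS} and \cite{MSS2}.

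\begin{theorem}\label{th:lci}
Suppose that the residue fields of $R$ are infinite, and that either
\begin{itemize}
\item $R$ is Cartier smooth, or
\item $R$ is noetherian, is locally a complete intersection, and is regular at all primes of height at most $m-1$.
\end{itemize}
Then for every $s$ the $\Lambda G$-module $Z_s$ is free of rank $\dim_{\Fp}N_{S/R}k_mS$.
\end{theorem}

It is natural to hope that $Z_1$ is always free. This fails in every degree $m\ge2$, and the bound $m-1$ cannot be lowered.

\begin{theorem}\label{th:sharp}
Let $m\ge2$, and let $p$ and $n$ be arbitrary. In each of the following cases there is a $G$-Galois extension $S/R$ of local $\Fp$-algebras with infinite residue fields, with $y_0=\dots=y_{n-1}=0$, and with the stated properties.
\begin{enumerate}
\item[(a)] $R$ is Artinian, and a prescribed finite $\Fp G$-module $X$ is a direct summand of $k_mS$.
\item[(b)] $R$ is a complete intersection domain, regular at all primes of height at most $m-2$, and the trivial module $\Fp$ is a direct summand of $k_mS$.
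\end{enumerate}
\end{theorem}

For $m\ge3$ the ring in (b) is normal. For $m=2$, Theorem~\ref{th:lci} covers all normal complete intersections; we do not decide the case of other normal rings.

The proof of Theorem~\ref{th:main} rests on a rigidity lemma, Lemma~\ref{le:rigid}: along a henselian surjection, $\nu_s$ changes only by a cohomologically trivial module. This is an equivariant refinement of a result of Clausen, Mathew, and Morrow \cite[Proposition~4.30]{CMM}. The passage from smooth to arbitrary semilocal rings by henselization is the method of Hoobler \cite{Ho}. Our use of simplicial resolutions follows \cite{KM} and \cite{LM}; the latter proves the theorem of Bloch, Gabber, and Kato for local Cartier smooth rings.

Section~\ref{se:mod} contains the module theory. In section~\ref{se:log} we state Lemma~\ref{le:rigid} and deduce Theorem~\ref{th:main} from it, and in section~\ref{se:rigid} we prove the lemma. Theorems~\ref{th:lci} and~\ref{th:sharp} are proved in sections~\ref{se:lci} and~\ref{se:sharp}.

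\section{$\Lambda G$-modules}\label{se:mod}

We write $N_H$ for the sum of the elements of a finite group $H$, and we use the following standard facts.

Every $\Fp G$-module is a direct sum of cyclic modules, with uniquely determined multiplicities. Inspecting the cyclic modules, one sees that an $\Fp G$-module $U$ is free if and only if it is cohomologically trivial, and if and only if $U^{H}=N_{H}U$ for $H=H_{n-1}$. Over $\Lambda$ and over $\Fp G$, flat modules are free and free modules are injective. A map of free $\Lambda$-modules that is bijective modulo $p$ is bijective. Finally, if $G$ acts on a ring containing an element of trace $1$, then every module over that ring with a semilinear $G$-action is cohomologically trivial.

The first lemma is an abstract form of the decompositions in \cite{BLMS, MSS2}. For lattices of finite rank see also \cite{TW}.

\begin{lemma}[Permutation Lemma]\label{le:perm}
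Let $M$ be a torsion-free $\Z_pG$-module such that $M^H\to(M/p)^H$ is onto for every subgroup $H$. Then there is a map $\bigoplus_{i=0}^n(\Z_pG_i)^{(c_i)}\to M$ that is an isomorphism modulo every $p^s$. With $U=M/p$, for $i<n$ we have
\[
 c_i=\dim_{\Fp}N_{G_i}U^{H_i}/N_{G_{i+1}}U^{H_{i+1}}.
\]
\end{lemma}

\begin{proof}
It suffices to show that $U$ is a direct sum of modules $\Fp G_i$. Indeed, the generators then lift to the groups $M^{H_i}$, and the formula for $c_i$ can be checked on each summand.

We use induction on $n$, starting with the trivial group. The hypothesis says that $H^1(H,M)=0$ for all $H$. Now fix $H=H_{n-1}=\langle\tau\rangle$. By inflation, the hypothesis passes to the $G/H$-module $M^H$.

The module $Q=M/M^H$ is torsion-free and killed by $N_H$, so it is flat over the discrete valuation ring $\Z_pG/(N_H)=\Z_p[\zeta_{p^n}]$. Hence $Q/(\tau-1)Q$ is free over $\Fp[G/H]$. Lift a basis to elements $x_\lambda\in M$.

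The map $N_H\colon Q/(\tau-1)Q\to U$ is injective. For if $N_Hx=py$, then $y\in M^H$ and $N_H(x-y)=0$, so $x-y\in(\tau-1)M$. Therefore the elements $N_Gx_\lambda$ are linearly independent in $U$, and the $x_\lambda$ generate a free submodule $L$ of $U$. Write $U=L\oplus U'$. The $x_\lambda$ generate $Q/p$, on which $\tau-1$ is nilpotent, so $U'\simeq U/L$ is a quotient of $M^H$. Thus $H$ acts trivially on $U'$, and $U'$ is a direct summand of $U^H=M^H/p$. The induction hypothesis completes the proof.
\end{proof}

\begin{lemma}[Complement Lemma]\label{le:compl}
Let $P=\bigoplus_{i<n}P_i$, with $P_i$ free over $\Lambda G_i$, be a direct summand of a $\Lambda G$-module $U$. If $J\subseteq U$ is a cohomologically trivial submodule, then $P$ has a complement in $U$ that contains $J$.
\end{lemma}

\begin{proof}
Let $\pi=(\pi_i)\colon U\to P$ be a projection. The module $P_i$ is coinduced from a free $\Lambda$-module $E_i$ with trivial $H_i$-action, so $G$-maps to $P_i$ correspond to $H_i$-invariant maps to $E_i$. Let $f\colon J\to E_i$ correspond to $\pi_i|_J$. Since $\hat H^{-1}(H_i,J)=0$, we have $f=g\circ N_{H_i}$ for some $g\colon N_{H_i}J\to E_i$. Extend $g$ to a $\Lambda$-linear map on $U$. Then $g\circ N_{H_i}$ corresponds to a $G$-map $\theta_i\colon U\to P_i$ that agrees with $\pi_i$ on $J$.

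As $H_{n-1}$ acts trivially on $P$, we have $N_{H_i}P\subseteq pP$ and hence $\theta_i(P)\subseteq pP_i$. So $\pi-(\theta_i)$ kills $J$ and restricts to an automorphism of $P$. Its kernel is the required complement.
\end{proof}

\section{Logarithmic forms and Milnor $K$-groups}\label{se:log}

We first explain how Theorem~\ref{th:known} follows from the literature. Let $A$ be a semilocalization of a smooth $\Fp$-algebra, and let $K'_mA$ be the $H^0$ of its Gersten complex for Milnor $K$-theory. This complex is exact in positive degrees \cite[Theorem~6.1]{Ro}, and its terms have no $p$-torsion \cite{Iz}. Hence $K'_mA$ has no $p$-torsion, and $K'_mA/p^s$ is the $H^0$ of the complex modulo $p^s$, which is $\nu_s(A)$ by \cite{BK, GS}. This gives (a). If $A$ is essentially smooth over an infinite field, then $K_mA=K'_mA$ by \cite{EM, Ke}. (One reduces to connected $A$ by \cite{vdK}.) Both conclusions pass to filtered colimits.

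For $A$ as in (b), we thus know (b) for the localization of $A[t]$ at all primitive polynomials. Each primitive $f$ takes a unit value on $A$, because the residue fields are infinite. So $A$ is a retract of $A[t,1/f]$, and (b) follows for $A$.

A henselian surjection is a map $A\to A/I$ with $(A,I)$ a henselian pair. Here is the key lemma.

\begin{lemma}[Rigidity Lemma]\label{le:rigid}
Let $A\to R$ be a henselian surjection of $\Fp$-algebras, let $B/A$ be Galois with a finite, possibly trivial, group, and put $S=B\otimes_AR$. Then $\nu_s(B)\to\nu_s(S)$ is onto, and its kernel is cohomologically trivial. Moreover $B\to S$ induces an isomorphism on the cokernels of $F-1$.
\end{lemma}

To apply it we resolve $S/R$. Given a set mapping onto $R$, form the polynomial $\Fp$-algebra on that set and henselize it along the kernel of its map to $R$. This construction is left adjoint to the forgetful functor on henselian surjections onto $R$. Let $A_\bullet\to R$ be the associated cotriple resolution. Each $A_q$ is semilocal and ind-smooth, with the same residue fields as $R$, and the face maps $\partial_i$ are henselian surjections.

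The extension $S/R$ lifts to a $G$-Galois extension $B_0/A_0$. Put $B_\bullet=B_0\otimes_{A_0}A_\bullet$, using the degeneracy maps. By flatness $B_\bullet\to S$ is again a simplicial resolution.

Suppose that the residue fields are infinite. The kernel of the surjection $K_mB_0\to K_mS$ is generated by symbols with an entry $1+f$, where $f$ lies in $\ker(B_0\to S)=\partial_1(\ker\partial_0)$. Lifting the other entries by the degeneracy map, we see that such a symbol is $\partial_1$ of a symbol killed by $\partial_0$. The same applies to each $S_i$. By Theorem~\ref{th:known}, therefore, as in \cite{LM},
\begin{equation}\label{eq:H0}
 K_mS_i/p^s=H_0\bigl(\nu_s(B_\bullet^{H_i})\bigr).
\end{equation}
On the groups $\nu$, the norm is the sum over conjugates. Through \eqref{eq:H0} it induces the norm maps on the groups $k_mS_i$. These agree with the norms of \cite{Ke}, which commute with base change.

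\begin{reduction}
Lemma~\ref{le:rigid} implies Theorem~\ref{th:main}.
\end{reduction}

\begin{proof}
Put $U_s=\nu_s(B_0)$ and $M=\varprojlim U_s$. By Theorem~\ref{th:known}(a), $M$ is torsion-free and $M/p^s=U_s$. We have $U_s^H=\nu_s(B_0^H)$ by \'etale descent, so the same theorem shows that $M^H\to U_1^H$ is onto. Lemma~\ref{le:perm} gives decompositions
\[
 U_s=P_s\oplus L_s,\qquad P_s=\bigoplus_{i<n}(\Lambda G_i)^{(c_i)},
\]
where $L_s$ is free and $P_s$ reduces to $P_1$ modulo $p$. By Lemma~\ref{le:rigid}, $\nu_s(S)=U_s/J_s$ with $J_s$ cohomologically trivial. By Lemma~\ref{le:compl} we may assume that $J_s\subseteq L_s$. Then $\nu_s(S)=P_s\oplus Y_n$, where $Y_n=L_s/J_s$ is cohomologically trivial. For $s=1$ it is therefore free, of rank $\dim_{\Fp}N_G\nu(S)$.

The surjections $U_1^{H_i}\to\nu(S_i)$ commute with norms, and the kernel of $U_1^G\to\nu(R)$ lies in $J_1^G=N_GJ_1\subseteq N_GU_1$. The formula of Lemma~\ref{le:perm} now gives $c_i=y_i$. This proves (a).

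Assume that the residue fields are infinite. The surjections just used factor through surjections $U_1^{H_i}\to k_mS_i$, so the same argument gives the formula for $y_i$ in (b). Likewise $K_mS/p^s=U_s/J'_s$ with $J'_s\subseteq J_s$. Hence $K_mS/p^s=P_s\oplus Z_s$ with $Z_s=L_s/J'_s$, and $Z_s/p\simeq k_mS/P_1\simeq Z_1$.

Let $D$ be the kernel of $\partial_0\colon\nu(B_1)\to\nu(B_0)$. It is cohomologically trivial by Lemma~\ref{le:rigid}. By \eqref{eq:H0}, $J'_1=\partial_1D$, and the kernel of $U_1^{H_i}\to k_mS_i$ is
\[
 \partial_1(D^{H_i})=\partial_1(N_{H_i}D)=N_{H_i}J'_1.
\]
Consequently
\[
 \ker(k_mS_i\to k_mS)\simeq (J'_1)^{H_i}/N_{H_i}J'_1.
\]
For $i=n-1$ this group vanishes if and only if $J'_1$ is free, or equivalently $Z_1=L_1/J_1'$ is free. In that case it vanishes for $i=0$ as well, so the rank $\dim_{\Fp}N_Gk_mS$ of $Z_1$ equals $\dim_{\Fp}N_{S/R}k_mS$.

Finally let $m=1$, and suppose that $u\in S_{n-1}^\times$ equals $v^p$ with $v\in S$. Let $\operatorname{Tr}$ be the trace of $S/S_{n-1}$, and choose $\theta$ with $\operatorname{Tr}\theta=1$. Then $u=\operatorname{Tr}(\theta^pv^p)=(\operatorname{Tr}\theta v)^p$, which proves injectivity.
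\end{proof}

\section{Proof of Lemma~\ref{le:rigid}}\label{se:rigid}

Let $I=\ker(B\to S)$. The pair $(B,I)$ is henselian, since $B$ is finite over $A$. By the universal property of the de Rham--Witt complex, the kernel $\Nc_s^\bullet$ of the surjection $W_s\Omega^\bullet_B\to W_s\Omega^\bullet_S$ is the differential graded ideal generated by $W_s(I)$. Write $\pi$ for the restriction maps. We show by induction on $s$, starting from $\Nc_0^\bullet=0$, that
\begin{equation}\label{eq:onto}
 (F-\pi)\Nc^m_{s+1}=\Nc^m_s.
\end{equation}

Since $V$ commutes with $F$ and $\pi$, the left side contains $V\Nc^m_{s-1}$. It also contains $d\Nc_s^{m-1}$, because $FdV=d$ gives
\[
 (F-\pi)\sum_{j=1}^s dV^j\pi^{j-1}y=dy.
\]
Now use the identities
\[
 V(b)\,\omega=V(bF\omega),\qquad dV(b)\,\omega=d(V(b)\,\omega)-V(b\,Fd\omega).
\]
They show that, modulo $V\Nc^m_{s-1}+d\Nc^{m-1}_s$, the group $\Nc^m_s$ is generated by the forms $[f]\,d[a_1]\cdots d[a_m]$ with $f\in I$ and $a_i\in B$. Put $a=a_1\cdots a_m$. As $(B,I)$ is henselian, there is $x\in I$ with $a^{p-1}x^p-x=f$. Then
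\[
 (F-\pi)\bigl([x]\,d[a_1]\cdots d[a_m]\bigr)
 =\bigl([a^{p-1}x^p]-[x]\bigr)\,d[a_1]\cdots d[a_m],
\]
which is congruent to $[f]\,d[a_1]\cdots d[a_m]$ modulo $V\Nc^m_{s-1}$. This proves \eqref{eq:onto}.

Let $\overline{\Nc}$ be the image of $\Nc^m_s$ in $W_s\Omega^m_B/dV^{s-1}\Omega^{m-1}_B$. It is the kernel of the map from this quotient to the corresponding one for $S$. By \eqref{eq:onto}, $F-1$ maps $\Nc^m_s$ onto $\overline{\Nc}$. The snake lemma gives the surjectivity of $\nu_s(B)\to\nu_s(S)$, the assertion on cokernels, and an exact sequence
\[
 0\to\ker\bigl(\nu_s(B)\to\nu_s(S)\bigr)\to\Nc^m_s\to\overline{\Nc}\to0.
\]

The last two terms are $W_{s+1}(B)$-modules with a semilinear Galois action, through $\pi$ and $F$ respectively. For $\overline{\Nc}$, note that $dV^{s-1}\Omega_B^{m-1}=F(\ker\pi)$. If $b\in B$ has trace $1$, then the trace of $[b]$ is an invariant unit of $W_{s+1}(B)$, so this ring has an element of trace $1$. Hence both terms are cohomologically trivial, and so is the kernel. \qed

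\section{Proof of Theorem~\ref{th:lci}}\label{se:lci}

The hypotheses pass from $R$ to its \'etale extension $S$. Put
\[
 \Omega^j_\bullet=\Omega^j_{B_\bullet},\qquad
 \Ob^j_\bullet=\phi_*\bigl(\Omega^j_{B_\bullet}/d\Omega^{j-1}_{B_\bullet}\bigr),
\]
where $\phi_*$ means that $B_\bullet$ acts through Frobenius. These simplicial $B_\bullet$-modules define objects of the derived category of $S$. The first is the derived $j$th exterior power of the cotangent complex of $S$ over $\Fp$.

\begin{lemma}\label{le:vanish}
We have $H_i(\Omega^m_\bullet)=0$ for $i\ge1$ and $H_i(\Ob^m_\bullet)=0$ for $i\ge2$.
\end{lemma}

\begin{proof}
We have $\Ob^0_\bullet=\phi_*\Omega^0_\bullet$, and the Cartier isomorphism gives exact sequences
\begin{equation}\label{eq:cartier}
 0\to\Omega^j_\bullet\xrightarrow{C^{-1}}\Ob^j_\bullet\xrightarrow{\ d\ }
 \phi_*\Omega^{j+1}_\bullet\to\Ob^{j+1}_\bullet\to0.
\end{equation}
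Suppose first that $S$ is Cartier smooth; here we argue as in \cite[\S2.1]{KM}. Then $\Omega^j_\bullet$ resolves $\Omega^j_S$, and \eqref{eq:cartier} is also exact for $S$ itself. By induction on $j$, $\Ob^j_\bullet$ resolves $\Omega^j_S/d\Omega^{j-1}_S$. This argument applies to any ind-smooth resolution.

Now suppose that $S$ is locally a complete intersection. We use the depth argument familiar from the acyclicity lemma of Peskine and Szpiro. The cotangent complex has flat dimension at most $1$ \cite{Av}, so $\Omega^j_\bullet$ has flat dimension at most $j$. By \eqref{eq:cartier}, all our complexes have bounded homology. They commute with localization, so by the first case their higher homology vanishes at regular primes.

Let $\pf$ be a singular prime. Say that a complex has depth at least $e$ if its localization at $\pf$ has local cohomology $H^i_{\pf}=0$ for all $i<e$. Depth is unchanged by $\phi_*$. Since $S_\pf$ is Cohen--Macaulay of dimension at least $m$, the complex $\Omega^j_\bullet$ has depth at least $m-j$.

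We claim that $\Ob^j_\bullet$ has depth at least $m-j-1$. This is clear for $j=0$. If it holds for $j$, then the cokernel of $C^{-1}$ in \eqref{eq:cartier} has depth at least $m-j-1$, and hence $\Ob^{j+1}_\bullet$ has depth at least $m-j-2$.

Finally let $X$ be $\Omega^m_\bullet$ or $\Ob^m_\bullet$, and suppose that its top nonzero homology is $H_i(X)$ with $i>0$. An associated prime $\pf$ of $H_i(X)$ is singular, and
\[
 H^{-i}_\pf(X_\pf)=H^0_\pf(H_i(X)_\pf)\ne0.
\]
The depth bounds exclude this for $\Omega^m_\bullet$ and force $i=1$ for $\Ob^m_\bullet$.
\end{proof}

The map $C^{-1}-1\colon\Omega^m_\bullet\to\Ob^m_\bullet$ has kernel $\nu(B_\bullet)$. By Lemma~\ref{le:rigid} its cokernel is a constant simplicial group, so its image has the same homology as $\Ob^m_\bullet$ in positive degrees. With \eqref{eq:H0} we obtain an exact sequence of $G$-modules
\[
 H_2(\Ob^m_\bullet)\to H_1(\nu(B_\bullet))\to H_1(\Omega^m_\bullet)
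 \to H_1(\Ob^m_\bullet)\to k_mS\xrightarrow{\dlog}\Omega^m_S.
\]
By Lemma~\ref{le:vanish}, $H_1(\nu(B_\bullet))=0$, and the kernel $J_1/J_1'$ of $\dlog$ is isomorphic to $H_1(\Ob^m_\bullet)$. This is an $S$-module with semilinear $G$-action, hence a free $\Fp G$-module. So $Z_1=L_1/J'_1$ is an extension of the free module $L_1/J_1$ by a free module, and is free. Its rank is given by Theorem~\ref{th:main}(b).

The complex $\nu_s(B_\bullet)$ consists of free $\Lambda$-modules, has $H_0=K_mS/p^s$, and reduces to $\nu(B_\bullet)$ modulo $p$. Hence $\Tor_1^\Lambda(K_mS/p^s,\Fp)$ is a quotient of $H_1(\nu(B_\bullet))=0$. So $K_mS/p^s$ and its summand $Z_s$ are free over $\Lambda$. Any lift of an $\Fp G$-basis of $Z_s/p\simeq Z_1$ is then a $\Lambda G$-basis of $Z_s$. \qed

\section{Proof of Theorem~\ref{th:sharp}}\label{se:sharp}

We construct rings in whose $k_2$ the cokernel of an Artin--Schreier map is a direct summand. The equations were suggested by Reiffen's counterexample to the Poincar\'e lemma \cite{Re} and by Koblitz's example of an ideal without divided powers \cite[\S3]{BO}. The operator $1-\varphi$ below is of the kind used in Oliver's logarithm for $K_2$ \cite{Ol}.

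Fix $r\ge1$. Take a variable $z$ and, for $1\le j\le r$ and $1\le i\le2p-1$, a \emph{block} of variables $w_{ji},x_{ji},x'_{ji}$. For an infinite perfect field $\kappa$ of characteristic $p$, let $T_\kappa$ be the power series ring over $\kappa$ in all these variables, with maximal ideal $\mf$. The module $\Omega^1_{T_\kappa}$ is free on their differentials. In each block, omitting indices, put
\[
 \alpha=w^px^{2p+1},\qquad \alpha'=w^px'^{\,2p+1},\qquad \gamma=w^p(xx')^{p+1}.
\]
Let $I_0$ be the ideal generated by $z^p$ and, for each block, by
\[
 x^{2p}-x^px'^{\,p+1},\qquad x'^{\,2p}-x^{p+1}x'^{\,p},
\]
and all monomials in $w,x,x'$ that divide none of $\alpha,\alpha',\gamma$. Then $I_0$ contains a power of $\mf$, and modulo $I_0$ we have $\alpha\equiv\alpha'\equiv\gamma$ and $\alpha^2\equiv0$. With $e_p$ the $p$th elementary symmetric function, put
\[
 \varepsilon_j=\sum_i\alpha_{ji},\qquad
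 \eta_j=z^{p-1}e_p(\alpha_{j1},\dots,\alpha_{j,2p-1}),
\]
\[
 I_1=I_0+(\varepsilon_1,\eta_1,\dots,\varepsilon_r,\eta_r)\subseteq\mf^2,
 \qquad I_2=I_0+\mf I_1.
\]
For $a\in\kappa^r$ we write $a\cdot\varepsilon=\sum a_j\varepsilon_j$ and $a^{(p)}=(a_j^p)$. The standard basis of $\kappa^r$ is $\mathbf e_1,\dots,\mathbf e_r$.

\begin{lemma}\label{le:psi}
There is a homomorphism $\psi\colon k_2T_\kappa\to\kappa^r$, natural in $\kappa$, with the following property. If $v$ is a unit, $b=(\partial_zv/v)(0)$, and $f\equiv a\cdot\varepsilon+c\cdot\eta\pmod{I_2}$ with $a,c\in\kappa^r$, then
\[
 \psi\{1+f,v\}=bc-(ba)^{(p)}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a linear map.} Call a monomial $j$-marked if it has the form $z^{p-1}\prod_i\mu_i$, where $i$ runs over a set of exactly $p$ indices and $\mu_i\in\{\alpha_{ji},\alpha'_{ji},\gamma_{ji}\}$. Define $\tau\colon T_\kappa\to\kappa^r$ by letting $\tau(h)_j$ be the sum of the coefficients of the $j$-marked monomials in $h$. For all $h$ we have
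\begin{equation}\label{eq:tau}
 \tau(I_0)=0,\quad \tau(z^{p-1}h^p)=0,\quad
 \tau(\varepsilon_jh)=0,\quad \tau(\eta_jh)=h(0)\mathbf e_j.
\end{equation}

It suffices to check these on monomials $\mu$. No marked monomial is divisible by a monomial generator of $I_0$. If one of $\mu x^{2p}$ and $\mu x^px'^{\,p+1}$ is marked, then the part of $\mu$ in that block is $w^px$, and both are marked. With the symmetric statement, this gives the first equality. The second holds because $p$ divides neither $p+1$ nor $2p+1$. For the third, if some $\mu\alpha_{ji}$ is marked, then $\mu$ involves exactly $p-1$ blocks, and $\mu\alpha_{ji}$ is marked for exactly the $p$ remaining values of $i$. For the fourth, only $\mu=1$ contributes, and $\binom{2p-1}{p}\equiv1\pmod p$. In particular $\tau(I_2)=0$.

For a $1$-form $\theta$ with $dz$-coefficient $h$, put $\tau(\theta)=\tau(h)$. If $\theta$ is closed, then the derivative of $h$ in any block variable is a $z$-derivative. So the coefficient of $z^{p-1}$ in $h$ has all its partial derivatives zero and is a $p$th power. Thus $\tau$ kills closed forms.

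\emph{Step 2: the map $\psi$.} On the power series ring over $W(\kappa)$, let $\tilde\varphi$ be the lift of Frobenius that raises each variable to its $p$th power. For $h\in T_\kappa$ with lift $\tilde h$, put
\[
 \delta(h)=(\tilde\varphi\tilde h-\tilde h^p)/p \bmod p.
\]
This is well defined up to adding a $p$th power, which will not matter. Let $\varphi$ be the ring endomorphism of $\Omega^\bullet_{T_\kappa}$ with $\varphi(h)=h^p$ and $\varphi(dx)=x^{p-1}dx$ for each variable $x$. Differentiating the definition of $\delta$ gives $\varphi(dh)=h^{p-1}dh+d\delta(h)$. So for a unit $u$ we have $(1-\varphi)\dlog u=d\lambda(u)$, where $\lambda(u)=-\delta(u)/u^p$. Therefore
\begin{equation}\label{eq:prim}
 (1-\varphi)\dlog\{u,v\}=d\bigl(\lambda(u)\,\varphi(\dlog v)-\lambda(v)\dlog u\bigr).
\end{equation}
For $\xi\in k_2T_\kappa$ we may thus define $\psi(\xi)=\tau(\theta)$, where $\theta$ is any form with $d\theta=(1-\varphi)\dlog\xi$.

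\emph{Step 3: the formula.} For $f\in I_1$ put $\Theta(f,h)=\tau(z^{p-1}\delta(f)h^p)$. We have
\[
 \delta(f+f')\equiv\delta(f)+\delta(f')\pmod{ff'},\qquad
 \delta(gf)\equiv g^p\delta(f)\pmod{f^p}.
\]
So $\Theta$ is additive in $f$, and $\Theta(gf,h)=\Theta(f,gh)$. Now $\delta$ kills monomials, and it sends a difference of two monomials to a multiple of that difference. Hence $\Theta(I_0,h)=0$. Next $\Theta(\eta_j,h)=0$, since $z$ divides $\delta(\eta_j)$. Finally, modulo $I_0$,
\[
 z^{p-1}\delta(\varepsilon_j)\equiv-(p-1)!\,\eta_j=\eta_j,
\]
so $\Theta(\varepsilon_j,h)=h(0)^p\mathbf e_j$. For $f$ as in the lemma it follows that $\Theta(f,h)=(h(0)a)^{(p)}$.

Take $u=1+f$ in \eqref{eq:prim}. Since $\lambda(u)\equiv f-\delta(f)\pmod{f^2}$ and $zf\in I_2$, the first term contributes $-\Theta(f,\partial_zv/v)=-(ba)^{(p)}$ to $\psi$. The second term differs from $f\,d(\lambda(v)/u)$ by an exact form, so by \eqref{eq:tau} it contributes $\partial_z(\lambda(v)/u)(0)\,c$. This equals $bc$, because $f\in\mf^2$, $d\lambda(v)=\dlog v-\varphi(\dlog v)$, and $\varphi(\dlog v)$ vanishes at the origin.
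\end{proof}

For $f,v$ in the maximal ideal of a local ring put
\[
 \langle f,v\rangle=\{1+fv',v'\},\qquad v'=1+v+fv.
\]
Up to sign conventions this is the Dennis--Stein symbol. It vanishes if $f=0$. Since $1+fv'=(1+f)(1+fv)$, we have
\[
 \dlog\langle f,v\rangle=\frac{df\wedge dv}{1+fv}.
\]
In a power series ring this form is $\dlog(1+fv)\wedge\dlog v$. If $v$ is one of the variables and $f$ is as in Lemma~\ref{le:psi}, then
\begin{equation}\label{eq:psi}
 \psi\langle f,v\rangle=
 \begin{cases}c-a^{(p)},&v=z,\\ 0,&v\ne z.\end{cases}
\end{equation}

Let $E(t)=1+t+\cdots\in\Fp[[t]]$ be the Artin--Hasse exponential, so that $\dlog E(t)=\sum_{e\ge0}t^{p^e}\dlog t$. Fix $j$ and a scalar $a\in\kappa$. Let $\Vc$ consist of $z$ and all the $x_{ji}$ and $x'_{ji}$. Define $F_v\in T_\kappa$ for $v\in\Vc$ by
\[
 1+xF_x=\frac{E(a\alpha z)}{E(a\gamma z)},\qquad
 1+x'F_{x'}=\frac{E(a\alpha'z)}{E(a\gamma z)}
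\]
in each block with first index $j$, and by
\[
 1+zF_z=\prod_i\frac{E(a\alpha_{ji}z)E(a\alpha'_{ji}z)}{E(a\gamma_{ji}z)}.
\]

\begin{lemma}\label{le:rel}
We have $\sum_{v\in\Vc}\langle F_v,v\rangle=0$ in $k_2T_\kappa$. Moreover $F_v\in I_0$ for $v\ne z$, and $F_z\equiv a\varepsilon_j+a^p\eta_j\pmod{I_2}$.
\end{lemma}

\begin{proof}
In characteristic $p$ we have $\dlog(\alpha z)=\dlog(xz)$, $\dlog(\alpha'z)=\dlog(x'z)$, and $\dlog(\gamma z)=\dlog(xx'z)$. So $\sum_v\dlog(1+vF_v)\wedge\dlog v$ is a sum of terms $\pm\dlog E(a\mu)\wedge\dlog\mu$, each of which is zero. The relation follows from Theorem~\ref{th:known}(b).

The series $F_x$ is a multiple of $(\alpha-\gamma)/x\in I_0$, and similarly for $F_{x'}$. The series $F_z$ is a power series in $z$ and the $\alpha_{ji},\alpha'_{ji},\gamma_{ji}$. Modulo $I_0$ it is therefore
\[
 \frac{\prod_i(1+a\alpha_{ji}z)-1}{z}=\sum_{q\ge1}a^qz^{q-1}e_q(\alpha_{j1},\dots,\alpha_{j,2p-1}).
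\]
The terms with $q>p$ lie in $I_0$. Those with $1<q<p$ lie in $I_2$, because $e_q\equiv\varepsilon_j^q/q!\pmod{I_0}$.
\end{proof}

Let $k$ be the union of the fields $\F_{p^d}$ with $p\nmid d$, let $k_0=\F_{p^{|G|}}$, and let $l=k\otimes_{\Fp}k_0$. We identify $G$ with $\Gal(l/k)$, letting $\sigma$ act on $k_0$ as Frobenius. Let $t=(t_1,\dots,t_{m-2})$ be indeterminates, and write $\{t\}=\{t_1,\dots,t_{m-2}\}$. For $m=2$ the list is empty and $\{t\}=1$.

In both examples $R$ will be a complete local $k$-algebra with residue field $k(t)$, and $S=R\otimes_kl$. Since $\Omega^m_{l(t)}=0$, Lemma~\ref{le:rigid} shows that $\nu(S)$ is free. So $y_0=\dots=y_{n-1}=0$.

\begin{proof}[Proof of Theorem~\ref{th:sharp}(a)]
We may assume $X\ne0$. Let $r=\dim_{\Fp}X$, and let $\beta\in GL_r(\Fp)$ be the matrix of $\sigma$ on $X$. Define $\Phi\colon l^r\to l^r$ by $\Phi(a)=\beta a-a^{(p)}$. We claim that
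\[
 l^r/\Phi(l^r)\simeq X.
\]
The Frobenius $\phi$ of $k$ has orbits of size prime to $p$, so $k=\Fp\oplus k'$ with $\phi-1$ bijective on $k'$. On $k'\otimes k_0^r$ the operator $-\Phi=(\phi-1)\otimes\sigma+1\otimes(\sigma-\beta)$ is the sum of a bijective operator and a commuting nilpotent one, so it is bijective. By the normal basis theorem $k_0^r\simeq\Fp G\otimes\Fp^r$. The cokernel of $\sigma-\beta$ on this module is $\Fp^r$ with $\sigma$ acting as $\beta$. This proves the claim.

Put
\[
 I=I_2+\bigl(a\cdot\varepsilon+(\beta a)\cdot\eta\ :\ a\in\Fp^r\bigr),
 \qquad R'=T_k/I,\qquad S'=T_l/I.
\]
The kernel of $k_2T_l\to k_2S'$ is generated by the symbols $\{1+f,v\}$ with $f\in I$. By Lemma~\ref{le:psi}, $\psi$ sends them into $\Phi(l^r)$. So $\psi$ induces a $G$-map $\bar\psi\colon k_2S'\to l^r/\Phi(l^r)$.

The $\eta_j$ lie in the socle of $S'$. Hence
\[
 \iota(c)=\langle c\cdot\eta,z\rangle=\{1+c\cdot\eta,1+z\}
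\]
defines a $G$-homomorphism $\iota\colon l^r\to k_2S'$. In $S'$ we have $F_v=0$ for $v\neq z$ and $F_z=-\Phi(a\mathbf e_j)\cdot\eta$. So Lemma~\ref{le:rel} shows that $\iota$ kills $\Phi(l^r)$. By \eqref{eq:psi}, $\bar\psi\iota(c)$ is the class of $c$. Thus $X$ is a direct summand of $k_2S'$.

For general $m$ take $R=R'\otimes_kk(t)$. It remains to note that there is a $G$-map
\begin{equation}\label{eq:res}
 \partial\colon k_m(S'\otimes_ll(t))\to k_2S'
 \qquad\text{with}\qquad\partial(\xi\cdot\{t\})=\xi.
\end{equation}
For any ring $T$, the localization sequence in Quillen $K$-theory gives a natural residue map $K^Q_q(T((t_1)))\to K^Q_{q-1}(T)$ that is left inverse to multiplication by $t_1$ \cite[Chapter~V, \S\S7--8]{We}. Map to $K^Q_m$ of $S'((t_1))\cdots((t_{m-2}))$, take $m-2$ residues, and use the equality $K_2^Q(S')=K_2S'$ of \cite{vdK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(b)]
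Keep the notation above with $r=1$ and $\beta=1$, so that $\Phi(a)=a-a^p$ and $l/\Phi(l)\simeq\Fp$. Let $F_v$ be the series of Lemma~\ref{le:rel} for $a=1$. For $v\in\Vc$ introduce variables $g_v$, $\xi_v$, and $u_{v,1},\dots,u_{v,m-2}$. Define a power series $f_v$ over $\Fp$ and a polynomial $\Xi_v$ by
\[
 E(vf_v)=(1+vF_v)(1+vg_v)^p,\qquad
 \Xi_v=\xi_v^p+\sum_{e=1}^{m-2}u_{v,e}^p\,t_e.
\]
Let $C$ be the power series ring over $k(t)$ in $z$, the block variables, the $g_v$, and the $u_{v,e}$. Put
\[
 R=C[[\xi_v:v\in\Vc]]\big/(f_v-\Xi_v:v\in\Vc).
\]

\emph{The singular locus.} The ring $R$ is obtained from $C$ by adjoining $p$th roots. So it is a complete intersection, finite and free over $C$, and its spectrum is homeomorphic to that of $C$. Form the matrix of partial derivatives of the equations with respect to the variables in $\Vc$ and the $t_e$, and let $\mathfrak a\subseteq C$ be its ideal of maximal minors. Then $R$ is regular at every prime not containing $\mathfrak a$.

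We show that $\mathfrak a$ has height at least $m-1$. It suffices to do so after setting every block variable $w$ equal to zero, since this cannot increase the height. Then $F_v=0$, and $f_v=v^{p-1}g_v^p+\cdots$ depends only on $v$ and $g_v$. The matrix becomes
\[
 \bigl(\operatorname{diag}(\partial f_v/\partial v)\ \big|\ (-u_{v,e}^p)\bigr).
\]
Its diagonal entries are nonzero and involve disjoint sets of variables.

Suppose that a prime containing the maximal minors contains exactly $q$ of the diagonal entries. Then $q\ge1$, and these entries generate an ideal of height $q$. This suffices if $q\ge m-1$. Otherwise the prime also contains the maximal minors of the corresponding $q\times(m-2)$ matrix of variables $u_{v,e}$. These generate an ideal of height $m-1-q$ in a further disjoint set of variables, so the prime again has height at least $m-1$.

Thus $R$ is regular at all primes of height at most $m-2$. Being irreducible, Cohen--Macaulay, and generically regular, it is a domain.

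\emph{The summand.} For a finite extension $\kappa$ of $l$ and $a\in\kappa$, put
\[
 \zeta(a)=\sum_{v\in\Vc}\Bigl\langle\frac{E(avf_v)-1}{v},\,v\Bigr\rangle
 \in k_2(T_\kappa[[g]]).
\]
Then
\[
 \dlog\zeta(a)=\sum_{v\in\Vc}\sum_{e\ge0}a^{p^e}(vf_v)^{p^e-1}\,df_v\wedge dv.
\]
Since $\dlog$ is injective, $\zeta$ is additive. Moreover $\zeta(1)=0$ by Lemma~\ref{le:rel}, because the factors $(1+vg_v)^p$ do not contribute to $\dlog$.

Given $c\in l$, choose $a$ in a finite Galois extension $\kappa/l$ with $a-a^p=c$. Then $\zeta(a)$ does not depend on the choice of the root $a$, so it is fixed by $\Gal(\kappa/l)$. By Theorem~\ref{th:known}(b) and \'etale descent, it comes from a unique element $\chi(c)\in k_2(T_l[[g]])$. The map $\chi$ is additive. It is $G$-equivariant because the $f_v$ have coefficients in $\Fp$. We obtain a $G$-map
\begin{equation}\label{eq:chi}
 l\to k_mS,\qquad c\mapsto\chi(c)\cdot\{t\}.
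\end{equation}

This map kills $\Phi(l)$. Indeed, for $a\in l$ we have $\chi(\Phi(a))=\zeta(a)$. Since $f_v=\Xi_v$ in $S$, the element $\zeta(a)\cdot\{t\}$ of $k_mS$ is the image of
\[
 \sum_{v\in\Vc}\Bigl\langle\frac{E(av\Xi_v)-1}{v},\,v\Bigr\rangle\cdot\{t\}
 \in k_m(C[[\xi]]\otimes_kl).
\]
The $\dlog$ of each term is a multiple of $d\Xi_v\wedge dt_1\wedge\dots\wedge dt_{m-2}$, which is zero. So each term vanishes by Theorem~\ref{th:known}(b).

Finally set all $g_v$, $\xi_v$, and $u_{v,e}$ equal to zero. Then $f_v$ becomes $F_v$ times an element of $1+\mf$, which lies in $I$. So we obtain a $G$-equivariant ring map $S\to S'\otimes_ll(t)$. Under the same substitution, $(E(avf_v)-1)/v$ lies in $I_0$ for $v\ne z$, and for $v=z$ it is congruent to $a\varepsilon_1+a\eta_1$ modulo $I_2$. By \eqref{eq:psi} and the naturality of $\psi$,
\[
 \psi\bigl(\chi(c)|_{g=0}\bigr)=\psi\bigl(\zeta(a)|_{g=0}\bigr)=a-a^p=c.
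\]
With \eqref{eq:res} and \eqref{eq:chi} we conclude that the composite
\[
 l/\Phi(l)\to k_mS\to k_m(S'\otimes_ll(t))
 \xrightarrow{\ \partial\ }k_2S'\xrightarrow{\ \bar\psi\ }l/\Phi(l)
\]
is the identity. Hence $\Fp$ is a direct summand of $k_mS$.
\end{proof}

\end{document}
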